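\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\a{{\alpha}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[The $t$-Martin boundary of stratified walks]{The $t$-Martin boundary of stratified random walks on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the $t$-Martin compactification of random walks on $\Z^{d-1}\times\N$ whose jump law depends arbitrarily on the last coordinate. Under a communication condition and an exponential moment condition, the boundary is minimal. It is a point when $t$ is the convergence norm, and a closed ball of dimension $d-1$ for larger $t$. Ignatiouk-Robert's theorem on skip-free reflected walks is a special case. For walks with finitely many boundary layers, our range of $t$ is optimal up to its endpoint.
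\end{abstract}
\maketitle

\section{Introduction}
We start with the definitions. Let $P=(p(z,z'))$ be an irreducible non-negative matrix on a countable set $E$ with a reference point $0$. For $t>0$, give a path $z_0,\dots,z_n$ the weight $t^{-n}\prod_i p(z_{i-1},z_i)$. Let $G_t(z,z')$ be the total weight of the paths from $z$ to $z'$, and $F_t(z,z')$ the total weight of those that visit $z'$ only once.

\begin{defi}
The convergence norm of $P$ is $\rho(P)=\limsup_n p^{(n)}(z,z')^{1/n}$. A function $u>0$ is $t$-superharmonic if $Pu\le tu$, and $t$-harmonic if $Pu=tu$. A $t$-harmonic function is minimal if its only $t$-harmonic minorants are multiples of itself.
\end{defi}

The following facts are classical, see \cite{Seneta,Woess}. A $t$-superharmonic function exists exactly when $t\ge\rho(P)$. For such $t$, the function $F_t(\cdot,z')$ is finite, $t$-superharmonic, and $t$-harmonic off $z'$. Every $t$-superharmonic $u$ satisfies
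\be\label{e-F}
u(z)\ge F_t(z,z')u(z'),\quad\text{and so}\quad F_t(z,z'')\ge F_t(z,z')F_t(z',z'').
\ee
Also $p^{(n)}(z,z)\le\rho(P)^n$, so that for $t>\rho(P)$
\be\label{e-G}
G_t(z,z')=F_t(z,z')G_t(z',z'),\qquad 1\le G_t(z',z')\le t/(t-\rho(P)).
\ee

\begin{defi}
For $t\ge\rho(P)$, the $t$-Martin kernel is
\[
K_t(z,z')=F_t(z,z')/F_t(0,z').
\]
The $t$-Martin compactification is the smallest compactification of the discrete set $E$ to which all the functions $K_t(z,\cdot)$ extend continuously. A point $\xi$ of its boundary is identified with the function $K_t(\cdot,\xi)$.
\end{defi}

By \eqref{e-G}, $K_t$ is the usual ratio of Green functions when $t>\rho(P)$. In that case Martin's representation theorem \cite[Section 24]{Woess} says that every $t$-superharmonic function is an integral of the functions $K_t(\cdot,\xi)$ over the compactification, and that every minimal $t$-harmonic function $h$ with $h(0)=1$ is a boundary point.

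\begin{defi}
The compactification is stable if the same sequences of $E$ converge in it for all $t>\rho(P)$.
\end{defi}

Stability was introduced by Picardello and Woess \cite{PW} in their study of Cartesian products. We use the form of the definition given in \cite{IR-t}.

For homogeneous walks on $\Z^d$, the Martin compactification was found by Ney and Spitzer \cite{NS}. Walks modulated by a finite Markov chain are treated in \cite{Dussaule,Ballu}. On a half-space, two families have been studied.
\begin{enumerate}
\item Homogeneous walks killed at the boundary were treated by Ignatiouk-Robert \cite{IR-killed} for non-zero drift, and by Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} for zero drift.
\item Reflected walks were treated by Kurkova and Malyshev \cite{KM} for nearest neighbour steps in the plane. Ignatiouk-Robert handled every dimension, first for $t=1$ \cite{IR-refl} and then for $t>\rho(P)$ \cite{IR-t}, and found unstable examples in the half-plane. Her walks go down by at most one unit per step and are homogeneous off a single hyperplane. They have all exponential moments and satisfy an aperiodicity condition.
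\end{enumerate}
Later work on reflected walks with large jumps, such as \cite{IKR,IR-quadrant}, concerns the quadrant and also assumes finitely many jump laws.

The purpose of this paper is to dispense with vertical homogeneity altogether. Each level may have its own jump law, jumps may be unbounded in every direction, and no aperiodicity is assumed. The value $t=\rho(P)$ is included. Finiteness of all exponential moments is replaced by a condition depending on $t$. We show that this condition is sharp for walks with finitely many boundary layers, a class which contains those of \cite{IR-t}.

\section{Main results}
Let $d\ge2$, $\N=\{0,1,\dots\}$ and $E=\Z^{d-1}\times\N$. We write $z=(x,y)$ for points of $E$, call $y$ the level of $z$, and write $a=(\a,\beta)$ for points of $\R^{d-1}\times\R$. A \emph{stratified random walk} has transition probabilities
\[
p(z,z')=\mu_y(z'-z),\qquad z=(x,y),\ z'\in E,
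\]
where each $\mu_y$ is a measure of mass at most one on $\Z^{d-1}\times\{-y,-y+1,\dots\}$. Put
\[
\varphi_y(a)=\sum_w\mu_y(w)e^{a\cdot w},\qquad \Phi(a)=\sup_y\varphi_y(a)\in(0,+\infty].
\]
The communication condition of \cite{IR-killed} is assumed throughout the paper.
\begin{enumerate}
\item[(A)] {\em There are $\theta>0$ and an integer $N$ such that, whenever $z,z'\in E$ and $|z-z'|=1$, some path leads from $z$ to $z'$ in at most $N$ steps, each of length at most $N$ and of probability at least $\theta$.}
\end{enumerate}
It yields a Harnack inequality: for each $T$ there is $\kappa$ such that
\be\label{e-Harnack}
u(z')\le e^{\kappa|z-z'|}u(z)\quad\text{for every $T$-superharmonic function $u$.}
\ee

For $\a\in\R^{d-1}$, define a matrix on $\N$ by
\[
P_\a(y,y')=\sum_x\mu_y(x,y'-y)e^{\a\cdot x}.
\]
A function $e^{\a\cdot x}f(y)$ is $t$-(super)harmonic for $P$ exactly when $f$ is $t$-(super)harmonic for $P_\a$. Let
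\be\label{e-lambda}
\lambda(\a)=\inf\{t: P_\a f\le tf\text{ for some }f>0\},\qquad \Theta^t=\{\a:\lambda(\a)\le t\},
\ee
with $\inf\emptyset=+\infty$. When it is finite, $\lambda(\a)$ is the convergence norm of $P_\a$. We write $F^\a_t$ and $G^\a_t$ for the functions $F_t$ and $G_t$ of $P_\a$. Our first statement needs no moment assumption.

\begin{prop}\label{pr1}
The function $\lambda$ is convex, the sets $\Theta^t$ are compact, and $\rho(P)=\min\lambda$. The minimum is attained at a single point $\a^*$. For every $t$, one has $\lambda<t$ on $\inte\Theta^t$.
\end{prop}

For $t\ge\rho(P)$, we say that $(B_t)$ holds if the next two conditions are satisfied.
\begin{enumerate}
\item[(B1)] {\em The function $\lambda$ is finite in a neighbourhood of $\Theta^t$.}
\item[(B2)] {\em For each $\a\in\Theta^t$ there are $s>t$ and $\delta,C>0$ such that}
\be\label{e-B2}
P_\a(y,y')\le Ce^{-\delta(y'-y)}F^\a_s(y,y')\qquad\text{for all }y<y'.
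\ee
\end{enumerate}
Condition (B2) is automatic if the upward jumps are bounded. Moreover, \emph{if $\Phi$ is finite everywhere, then $(B_t)$ holds for every $t\ge\rho(P)$}. Indeed, $\lambda(\a)\le\Phi(\a,0)$, and for $m\ge1$ we have $P_\a(y,y+m)\le\Phi(\a,\kappa+1)e^{-(\kappa+1)m}$, whereas $F^\a_s(y,y+m)\ge e^{-\kappa m}$ by \eqref{e-Harnack}.

\begin{prop}\label{pr2}
Assume $(B_t)$. For each $\a\in\Theta^t$, the matrix $P_\a$ has exactly one $t$-harmonic function equal to $1$ at $0$, namely
\[
f_{\a,t}(y)=\lim_{n\to\infty}F^\a_t(y,n)/F^\a_t(0,n).
\]
It depends continuously on $\a$, and there is $c>0$ such that
\be\label{e-hit}
c\le F^\a_t(y,n)\,f_{\a,t}(n)/f_{\a,t}(y)\le1\qquad\text{for all }\a\in\Theta^t,\ y\le n.
\ee
\end{prop}

Set
\[
h_{\a,t}(x,y)=e^{\a\cdot x}f_{\a,t}(y),\qquad H_t(z)=\max_{\a\in\Theta^t}h_{\a,t}(z),
\]
and let $\hat\a_t(z)$ be any point at which this maximum is attained. In an inhomogeneous medium, $\hat\a_t(z)$ plays the part of the direction of $z$. Here is the main result.

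\begin{theorem}\label{th1}
Let $t\ge\rho(P)$, and assume (A) and $(B_t)$.
\begin{itemize}
\item[(i)] A sequence $z_n\in E$ with $|z_n|\to\infty$ converges in the $t$-Martin compactification if and only if $\hat\a_t(z_n)$ converges. If $\hat\a_t(z_n)\to\a$, then
\[
\lim_{n\to\infty}K_t(z,z_n)=h_{\a,t}(z)\qquad\text{for all }z\in E.
\]
\item[(ii)] The map $\a\mapsto h_{\a,t}$ is a homeomorphism of $\Theta^t$ onto the $t$-Martin boundary, and every $h_{\a,t}$ is minimal. The boundary is a point if $t=\rho(P)$, and is homeomorphic to the closed unit ball of $\R^{d-1}$ otherwise.
\item[(iii)] If $t>\rho(P)$, then $\log G_t(0,z)=-\log H_t(z)+o(|z|)$ as $|z|\to\infty$.
\end{itemize}
\end{theorem}

Suppose next that $\mu_y(w)\to\mu(w)$ for every $w\in\Z^d$ as $y\to\infty$. No rate of convergence is required. Put
\[
\varphi(a)=\sum_w\mu(w)e^{a\cdot w},\qquad D^t=\{\varphi\le t\},\qquad \hat D^t=(\Theta^t\times\R)\cap D^t.
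\]
By Lemma~\ref{l-proj} below, $D^t$ is compact and $\beta_t(\a)=\max\{\beta:\varphi(\a,\beta)\le t\}$ is defined for all $\a\in\Theta^t$. Let $\Gamma^t_+=\{(\a,\beta_t(\a)):\a\in\Theta^t\}$, and let $V_t(a)$ be the normal cone to $\hat D^t$ at $a$. The analogue of Ney and Spitzer's moment hypothesis is
\begin{enumerate}
\item[$(C_t)$] {\em The function $\Phi$ is finite in a neighbourhood of $\Gamma^t_+$.}
\end{enumerate}

\begin{theorem}\label{th2}
Assume (A) and $\mu_y\to\mu$ pointwise. Then $(C_t)$ implies $(B_t)$ for every $t\ge\rho(P)$. If $(B_t)$ holds and $t>\rho(P)$, then:
\begin{itemize}
\item[(i)] each unit vector $q\in\R^{d-1}\times[0,\infty)$ lies in $V_t(a)$ for exactly one $a\in\Gamma^t_+$;
\item[(ii)] for $a=(\a,\beta)\in\Gamma^t_+$ and $|z_n|\to\infty$, one has $K_t(\cdot,z_n)\to h_{\a,t}$ if and only if $\dist(V_t(a),z_n/|z_n|)\to0$.
\end{itemize}
\end{theorem}

The last theorem shows that the moment condition is sharp.

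\begin{theorem}\label{th3}
Assume (A), and let $\mu_y=\mu$ for all $y\ge k$. For $t\ge\rho(P)$, the conditions $(B_t)$ and $(C_t)$ are equivalent to each other and to the following one:
\begin{itemize}
\item[$(*)$] for some $s>t$, every point of the $s$-Martin boundary is $s$-harmonic.
\end{itemize}
\end{theorem}

For such walks there is therefore $t^*\in[\rho(P),+\infty]$ such that $(C_t)$ holds exactly for $\rho(P)\le t<t^*$. The description of the boundary in Theorem~\ref{th1} is true on this interval and \emph{false for every $t>t^*$}. We make no claim at $t=t^*$.

As in \cite{IR-killed,IR-refl}, we combine logarithmic asymptotics of the Green function with a ratio limit theorem. In those papers the asymptotics come from a sample path large deviation principle, which a stratified walk need not satisfy. We derive them from \eqref{e-hit} by convex duality. We then apply the ratio limit argument to a Doob transform that varies with the target point, which treats all directions at once.

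Section~\ref{s-ex} contains examples and the consequences for stability. Propositions \ref{pr1} and \ref{pr2} are proved in Sections \ref{s-pr1} and \ref{s-pr2}, and the three theorems in Sections \ref{s-th1}--\ref{s-th3}.

\section{Examples}\label{s-ex}
\subsection{The reflected walks of \cite{IR-t}}
Let $\mu_y=\mu$ for $y\ge1$. Suppose that $P$ and the $\mu$-walk on $\Z^d$ are irreducible. Then (A) holds: high up one uses fixed paths of the $\mu$-walk, and only finitely many pairs of neighbours remain up to translation. By Lemma~\ref{l-minus} below,
\be\label{e-k1}
\lambda(\a)=\inf_\beta\max\{\varphi(\a,\beta),\varphi_0(\a,\beta)\}.
\ee
So the formula $\rho(P)=\inf\max\{\varphi,\varphi_0\}$ of \cite{IR-t} holds without moment assumptions. If $\varphi$ and $\varphi_0$ are finite everywhere, our sets $\hat D^t$, $\Gamma^t_+$ and $V_t(a)$ are those of \cite{IR-t}. The explicit $t$-harmonic functions given there have the form $e^{\a\cdot x}f(y)$, so they are multiples of our $h_{\a,t}$ by Proposition~\ref{pr2}. Thus Theorem~\ref{th2} contains the main theorem of \cite{IR-t}.

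\subsection{Stability}
Let $\mu_y\to\mu$, and let $\Phi$ be finite everywhere. By Theorem~\ref{th1}, the boundaries for $t>\rho(P)$ are all homeomorphic. Instability can only come from the way they are attached to $E$. The function $\varphi$ is smooth and strictly convex, with compact level sets. Let $a^0=(\a^0,\beta^0)$ be its minimizer and $\psi(\a)=\min_\beta\varphi(\a,\beta)$. Then $\psi\le\lambda$ by Lemma~\ref{l-proj}.

\begin{prop}\label{pr3}
If $\rho(P)>\varphi(a^0)$, the compactification is unstable. If $\lambda=\psi$ near $\a^0$, it is stable if and only if $\lambda=\psi$ everywhere.
\end{prop}

The first assertion was obtained in \cite{IR-t} for the walks considered there, with $d=2$ and two further non-degeneracy assumptions.

\begin{proof}
For $t>\rho(P)$, let $U_t$ be the set of directions along which $K_t$ tends to some $h_{\a,t}$ with $\a\in\inte\Theta^t$. By Theorem~\ref{th2}, it is the infinite set
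\[
U_t=\bigl\{\nabla\varphi(a)/|\nabla\varphi(a)|:\ a=(\a,\beta_t(\a)),\ \a\in\inte\Theta^t\bigr\}.
\]
Under stability, the identity of $E$ extends to a homeomorphism between any two of these metrizable compactifications. The induced homeomorphism $\Theta^t\to\Theta^s$ preserves interiors, by invariance of domain. Hence $U_t$ does not depend on $t$.

As $t\downarrow\rho(P)$, the set $\Gamma^t_+$ shrinks to the unique point $a^*=(\a^*,\beta^*)$ with $\varphi(a^*)=\rho(P)$ and $\partial_\beta\varphi(a^*)\ge0$. If $\rho(P)>\varphi(a^0)$, then $\nabla\varphi(a^*)\ne0$. The diameter of $U_t$ then tends to zero, which rules out stability.

If $\lambda=\psi$ near $\a^0$, then $\hat D^t=D^t$ for $t$ close to $\rho(P)$, and $U_t$ is the open upper half-sphere. Under stability it is so for all $t$. This gives $\{\psi<t\}\subset\Theta^t$ for all $t$, and hence $\lambda=\psi$. Conversely, if $\lambda=\psi$, then $\hat D^t=D^t$ for all $t$, and convergence to the boundary always means convergence of $z_n/|z_n|$.
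\end{proof}

By \eqref{e-k1}, a walk of \cite{IR-t} is thus unstable if $\varphi_0(a^0)>\varphi(a^0)$. If $\varphi_0(a^0)<\varphi(a^0)$, it is stable exactly when $\varphi_0\le\varphi$ on $\{\partial_\beta\varphi=0\}$.

In the case of equality, a stable compactification can identify different directions. Let $\mu$ be the simple random walk on $\Z^2$, and let $\mu_0(e_1)=1/2$ and $\mu_0(-e_1)=\mu_0(e_2)=1/4$. Then $\varphi_0-\varphi=(e^\a-e^{-\beta})/4$, whence $\Gamma^t_+=\{\varphi=t,\ \beta\ge\max(\a,0)\}$. For every $t>1$, the directions of argument in $[0,\pi/4]$ are identified, and no others.

\subsection{Inhomogeneous layers}
Let $(\omega_y)$ be a stationary ergodic sequence of probability measures on a finite subset of $\Z^d$, giving mass at least $\theta$ to each unit vector. Use $\omega_y$ at level $y$, and kill the walk when it leaves $E$. Theorem~\ref{th1} applies to every realization and every $t\ge\rho(P)$. Shifting the environment cannot increase $\lambda$, so $\lambda$ is almost surely deterministic. Fix $t>\rho(P)$. By \eqref{e-F} and Kingman's theorem, $y^{-1}\log F^\a_t(0,y)$ converges almost surely for rational $\a\in\inte\Theta^t$, and then on all of $\inte\Theta^t$ by convexity. By \eqref{e-hit} and Lemma~\ref{l-radial} below, almost surely $K_t$ has a limit in every direction.

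In general such limits do not exist. Take the simple random walk killed outside $\Z\times\N$, whose compactification for $t>1$ is the radial one. Transport it by $(x,y)\mapsto(x+s(y),y)$, where $s$ is integer valued and Lipschitz and $s(y)/y$ has no limit. For the new walk, $K_t(\cdot,(0,y))$ does not converge.

Finally, irreducibility cannot replace (A). Relabel the levels $0,-1,1,-2,\dots$ of the simple random walk on $\Z^d$ as $0,1,2,3,\dots$. The result is an irreducible stratified walk with bounded jumps, whose boundary for $t>1$ is a sphere \cite{NS}.

\section{Proof of Proposition~\ref{pr1}}\label{s-pr1}
By \eqref{e-Harnack} and Fatou's lemma, the $t$-superharmonic functions with $u(0)=1$ form a convex set which is compact for pointwise convergence. For the same reasons $\Theta^t$ is compact, and the infimum in \eqref{e-lambda} is attained when finite. H\"older's inequality shows that $\log\lambda$, and hence $\lambda$, is convex. Clearly $\lambda\ge\rho(P)$.

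For the opposite inequality we use the fixed ray argument of \cite{CG}. Take $t=\rho(P)$. By the Schauder--Tychonoff theorem, the map $u\mapsto u(\cdot+e_1)/u(e_1)$ has a fixed point in the above set. So for some $\a_1$, the compact convex subset defined by $u(\cdot+e_1)=e^{\a_1}u$ is non-empty. Repeating the argument in this subset with $e_2$, and so on up to $e_{d-1}$, we get a $t$-superharmonic function $e^{\a\cdot x}f(y)$. Thus $\min\lambda=\rho(P)$.

The remaining assertions follow if we show that $\lambda((\a+\a')/2)<t$ for distinct $\a,\a'\in\Theta^t$. Take $t$-superharmonic functions $u_1=e^{\a\cdot x}f_1(y)$ and $u_2=e^{\a'\cdot x}f_2(y)$, and a horizontal unit lattice vector $e$ with $\a\cdot e\ne\a'\cdot e$. Let $u=\sqrt{u_1u_2}$ and $R=(I+P/t)/2$. By (A), $R^N(z,z+e)\ge c>0$ for all $z$. Apply the identity $2\sqrt{r_1r_2}=r_1+r_2-(\sqrt{r_1}-\sqrt{r_2})^2$ to $r_i=u_i(\cdot)/u_i(z)$. It gives
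\[
R^Nu(z)/u(z)\le1-\tfrac c2\bigl(e^{\a\cdot e/2}-e^{\a'\cdot e/2}\bigr)^2\le\zeta^N
\]
for some $\zeta\in(1/2,1)$. Then $v=\sum_{i<N}\zeta^{-i}R^iu$ satisfies $Rv\le\zeta v$, that is, $Pv\le(2\zeta-1)tv$. Since $v$ has the form $e^{(\a+\a')\cdot x/2}f(y)$, the proof is complete. \qed

\section{Proof of Proposition~\ref{pr2}}\label{s-pr2}
In this section and the next, $(B_t)$ is assumed. Positive constants $c,C$ may change from line to line, and do not depend on $\a$ or on the points considered. Let $\kappa$ be given by \eqref{e-Harnack} with $T=t+1$. For $s\le t+1$ and $\a\in\Theta^s$ we then have
\be\label{e-lip}
|\log F^\a_s(y,y')|\le\kappa|y-y'|,\qquad P_\a(y,y')\le se^{\kappa|y-y'|},
\ee
and likewise $|\log F_t(z,z')|\le\kappa|z-z'|$. As functions of $\a$, both $P_\a(y,y')$ and $F^\a_s(y,y')$ are Laplace transforms of positive measures, so they are log-convex. By (B1) and convexity, $\lambda$ is continuous near $\Theta^t$. Hence $\Theta^s$ is a neighbourhood of $\Theta^t$ for each $s>t$.

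\begin{lemma}\label{l-unif}
There are $s\in(t,t+1]$ and $\delta,C>0$ such that \eqref{e-B2} holds for all $\a\in\Theta^s$, and $(B_{t'})$ holds for all $t'\in[\rho(P),s)$.
\end{lemma}
\begin{proof}
Inequality \eqref{e-B2} is preserved when $s$ decreases. Fix $\a_0\in\Theta^t$ with its constants $s\le t+1$ and $\delta$, and a closed ball of centre $\a_0$ and radius $r$ contained in $\Theta^s$. Let $|v|\le r$, $0\le\eps<1$, $\a=\a_0+\eps v$ and $m=y'-y>0$. We omit the arguments $(y,y')$. Log-convexity and \eqref{e-lip} give
\[
P_\a\le P_{\a_0}^{1-\eps}(se^{\kappa m})^\eps,\qquad
F^\a_s\ge F^{\a_0}_s\bigl(F^{\a_0}_s/F^{\a_0-v}_s\bigr)^\eps\ge e^{-2\eps\kappa m}F_s^{\a_0}.
\]
Therefore $P_\a\le Ce^{-((1-\eps)\delta-4\eps\kappa)m}F^\a_s$, and \eqref{e-B2} holds with fixed constants near $\a_0$. Cover $\Theta^t$ by finitely many such open neighbourhoods. By compactness, their union contains $\Theta^s$ when $s$ is close enough to $t$. Both assertions follow.
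\end{proof}

We fix these values of $s$ and $\delta$.

\begin{lemma}\label{l-mom}
There are $\eta,\gamma>0$ such that, with $\ell(x,y)=\eta|x|+\gamma y$, every $t$-superharmonic function of the form $u=e^{\a\cdot x}f(y)$ satisfies
\[
\sum_{z'}p(z,z')u(z')e^{\ell(z'-z)}\le Cu(z),\qquad z\in E.
\]
\end{lemma}
\begin{proof}
Choose $r>0$ such that $\a+v\in\Theta^s$ whenever $\a\in\Theta^t$ and $|v|\le r$. For $m\ge-y$, let $A_m(v)=P_{\a+v}(y,y+m)f(y+m)/f(y)$. By \eqref{e-lip} and \eqref{e-Harnack}, $A_m(v)\le se^{2\kappa|m|}$. Also $A_m(0)\le t$, and $A_m(0)\le Ce^{-\delta m}$ for $m>0$ by \eqref{e-B2} and \eqref{e-F}. If $\eps(\delta+2\kappa)=\delta/4$, H\"older's inequality gives
\[
A_m(\eps v)e^{\delta m/2}\le Ce^{-\delta|m|/4}.
\]
Summing over $m$ and over $v=\pm re_i$, $i<d$, proves the lemma with $\gamma=\delta/2$ and $\eta=\eps r/\sqrt{d-1}$.
\end{proof}

Note that $\ell$ is subadditive on $\Z^d$, and that $\ell(z)\ge c|z|$ on $E$.

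The next lemma is a one-dimensional form of Ancona's inequality \cite{Ancona}. Gou\"ezel \cite{Gouezel} proved such inequalities for unbounded jumps on hyperbolic groups. For chains on a half-line with bounded jumps, uniqueness of harmonic functions goes back at least to Kesten \cite{Kesten}.

\begin{lemma}\label{l-Ancona}
For $\a\in\Theta^t$ and $y<n<y'$, one has $F^\a_s(y,y')\le CF^\a_s(y,n)F^\a_s(n,y')$.
\end{lemma}
\begin{proof}
Write $F=F^\a_s$. A path from $y$ to $y'$ contains a step $i\to j$ with $i\le n<j$. By \eqref{e-G} and \eqref{e-B2},
\[
F(y,y')\le C\sum_{i\le n<j}e^{-\delta(j-i)}F(y,i)F(i,j)F(j,y').
\]
Each triple product is at most $F(y,y')$. So the terms with $j-i>L$ contribute at most $C\sum_{m>L}me^{-\delta m}F(y,y')$, which is less than $F(y,y')/2$ for a large fixed $L$. In the other terms the triple product is at most $e^{2\kappa L}F(y,n)F(n,y')$, by \eqref{e-F} and \eqref{e-lip}. There are at most $L^2$ of them.
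\end{proof}

\begin{lemma}\label{l-hit}
Let $\a\in\Theta^t$ and let $f$ be $t$-harmonic for $P_\a$. Then $c\le F^\a_t(y,n)f(n)/f(y)\le1$ for all $y\le n$, with $c$ independent of $f$.
\end{lemma}
\begin{proof}
Let $(Y_k)$ be the Markov chain with stochastic matrix
\be\label{e-Q}
Q(i,j)=\frac{P_\a(i,j)f(j)}{tf(i)},
\ee
and let $\tau_n$ be its hitting time of $n$. The quantity to be estimated is $\P_y(\tau_n<\infty)$, and we may assume $y<n$. Put $\zeta=t/s<1$. For $i<n$, Lemma~\ref{l-Ancona}, \eqref{e-B2} and the inequality $F^\a_s(n,j)f(j)\le f(n)$ give
\[
\sum_{j>n}Q(i,j)\le C\,F^\a_s(i,n)f(n)/f(i)=C\,\E_i(\zeta^{\tau_n};\tau_n<\infty).
\]
The chain is irreducible, so it leaves $\{0,\dots,n-1\}$ almost surely. If it never visits $n$, it must jump over $n$. By the Markov property,
\begin{align*}
\P_y(\tau_n=\infty)&\le\sum_{k\ge0}\P_y(k<\tau_n,\ Y_k<n<Y_{k+1})\\
&\le C\sum_{k\ge0}\E_y(\zeta^{\tau_n-k};\,k<\tau_n<\infty)\le\frac{C}{1-\zeta}\,\P_y(\tau_n<\infty).
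\end{align*}
This bounds $\P_y(\tau_n<\infty)$ from below.
\end{proof}

We can now prove Proposition~\ref{pr2}. Let $u_n=e^{\a_n\cdot x}f_n(y)$ be $t$-superharmonic functions converging pointwise to $u$. Then $Pu_n\to Pu$, by the uniform integrability in Lemma~\ref{l-mom}. In particular, every limit point of the relatively compact sequence $F^\a_t(\cdot,n)/F^\a_t(0,n)$ is $t$-harmonic for $P_\a$.

Let $f,g$ be $t$-harmonic for $P_\a$, with $f(0)=1$. Lemma~\ref{l-hit} with $y=0$ gives $g\ge c\,g(0)f$. Let $m=\inf g/f$. If $g-mf$ were not zero, it would be positive by irreducibility, and the same inequality applied to $g-mf$ would contradict the definition of $m$. So $g=mf$. This proves uniqueness, and with it the limit formula and \eqref{e-hit}.

Finally, if $\a_n\to\a$ in $\Theta^t$, every limit point of $f_{\a_n,t}$ is $t$-harmonic for $P_\a$, and so equals $f_{\a,t}$. \qed

\section{Proof of Theorem~\ref{th1}}\label{s-th1}
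We drop the index $t$ from $\Theta^t$, $F_t$, $F^\a_t$, $h_{\a,t}$ and $H_t$. In the first three lemmas, $t>\rho(P)$. Then $\Theta$ contains a closed ball of centre $\a^*$ and radius $r>0$. Let $\sigma(v)=\max_{\a\in\Theta}\a\cdot v$, and for $0<\eps<1/2$ let
\[
\Theta_\eps=\eps\a^*+(1-\eps)\Theta.
\]
We first estimate the cost of moving along the boundary. The use of subadditivity is classical, see for instance \cite{Zerner}.

\begin{lemma}\label{l-hor}
As $|x|\to\infty$, $\log F(0,(x,0))=-\sigma(x)+o(|x|)$.
\end{lemma}
\begin{proof}
The function $g(x)=-\log F(0,(x,0))$ is subadditive and $\kappa$-Lipschitz on $\Z^{d-1}$. So $\bar g(x)=\lim_n g(nx)/n$ extends to a sublinear function on $\R^{d-1}$, and $\bar g\le g\le\bar g+o(|x|)$. Let $A$ be the compact convex set with support function $\bar g$. By \eqref{e-F}, $g(x)\ge\a\cdot x$ for $\a\in\Theta$. Hence $\Theta\subset A$, and $A$ has a non-empty interior. For $\a\in\inte A$,
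\[
G^\a_t(0,0)=\sum_xG_t(0,(x,0))e^{\a\cdot x}\le G_t(0,0)\sum_xe^{\a\cdot x-\bar g(x)}<\infty.
\]
By irreducibility, $G^\a_t(\cdot,0)$ is then finite everywhere. It is $t$-superharmonic for $P_\a$, so $\a\in\Theta$. As $\Theta$ is closed, $A=\Theta$.
\end{proof}

The following estimate is the heart of the proof.

\begin{lemma}\label{l-LD}
As $|z|\to\infty$, $\log F(0,z)=-\log H(z)+o(|z|)$.
\end{lemma}
\begin{proof}
By \eqref{e-F}, $F(0,z)H(z)\le1$. For the lower bound, fix $\eps\in(0,1/2)$ and $L=\lceil1/\eps\rceil$. Below, $C_\eps$ may depend on $\eps$, while $C$ does not. Changing the level of $z$ by less than $L$ changes $\log F(0,z)$ and $\log H(z)$ by at most $\kappa L$. So we may assume that $z=(x,nL)$, and then $n\le\eps|z|$.

\smallskip\noindent\emph{Choice of the tilt.}
Let $\nu_j(x')$ be the total weight of the paths from $(0,jL)$ to $(x',(j+1)L)$ that visit the level $(j+1)L$ only once. For $\a\in\Theta$, put
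\[
\Lambda_j(\a)=\log\sum_{x'}\nu_j(x')e^{\a\cdot x'}=\log F^\a(jL,(j+1)L),\qquad \Psi(\a)=\a\cdot x-\sum_{j<n}\Lambda_j(\a).
\]
Then $|\Lambda_j|\le\kappa L$, the function $\Psi$ is concave, and $|\Psi|\le C|z|$. Applying \eqref{e-hit} to each of the $n$ blocks, we get
\be\label{e-Psi}
\Psi(\a)\le\log h_\a(z)+Cn\le\log H(z)+C\eps|z|.
\ee
From now on, let $\a$ be a maximizer of $\Psi$ on $\Theta_\eps$, and let
\[
v=\nabla\Psi(\a)=x-\sum_{j<n}\nabla\Lambda_j(\a).
\]
Then $\a'\cdot v\le\a\cdot v$ for all $\a'\in\Theta_\eps$. Since $\Theta_\eps$ contains the ball of centre $\a^*$ and radius $r/2$, concavity gives
\[
\tfrac r2|v|\le(\a-\a^*)\cdot v\le\Psi(\a)-\Psi(\a^*)\le C|z|.
\]
Moreover $\sigma(v)\le\a\cdot v+C\eps|v|$. If $v'$ is a lattice point nearest to $v$, Lemma~\ref{l-hor} therefore yields
\be\label{e-h}
\log F(0,(v',0))\ge-\a\cdot v-C\eps|z|-C_\eps.
\ee

\smallskip\noindent\emph{The climb.}
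Let $\xi_0,\dots,\xi_{n-1}$ be independent, with laws $\nu_j(x')e^{\a\cdot x'-\Lambda_j(\a)}$. Their sum has mean $x-v$. For $|w|\le\eps r$ we have $\a+w\in\Theta$, and so $\E e^{w\cdot\xi_j}\le e^{2\kappa L}$. Hence $\E|\xi_j|^2\le C_\eps$. By Chebyshev's inequality, the sum lies with probability at least $1/2$ in a ball $W$ of centre $x-v$ and radius $C_\eps\sqrt n$. For $\nu=\nu_0*\dots*\nu_{n-1}$, this gives
\be\label{e-v}
\log\nu(W)\ge-\Psi(\a)+\a\cdot v-C_\eps(1+\sqrt n).
\ee

\smallskip\noindent\emph{Conclusion.}
The function $F(\cdot,z)$ is $t$-superharmonic. Stopping first at $(v',0)$ and then successively at the levels $L,2L,\dots,nL$, we obtain
\[
F(0,z)\ge F(0,(v',0))\sum_{x'\in W}\nu(x')\,F\bigl((v'+x',nL),z\bigr).
\]
The last factor is at least $e^{-\kappa|v'+x'-x|}\ge e^{-C_\eps(1+\sqrt n)}$. The terms $\a\cdot v$ in \eqref{e-h} and \eqref{e-v} cancel, and \eqref{e-Psi} gives
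\[
\log F(0,z)\ge-\log H(z)-C\eps|z|-C_\eps(1+\sqrt{|z|}).
\]
Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

The next proof uses the Bernoulli part decomposition of Foley and McDonald \cite{FM}, as in \cite[Proposition 3.1]{IR-killed}. We give the details because we need uniformity in $\a$.

\begin{lemma}\label{l-ratio}
Let $|z_n|\to\infty$ and $\a_n\to\a$ in $\Theta$, with $\log h_{\a_n}(z_n)=\log H(z_n)+o(|z_n|)$. Then $K_t(z+e,z_n)/K_t(z,z_n)\to e^{\a\cdot e}$ for every $z\in E$ and every horizontal unit lattice vector $e$.
\end{lemma}
\begin{proof}
For $\a'\in\Theta$, let $\tilde P$ be the stochastic matrix $p(z,z')h_{\a'}(z')/(th_{\a'}(z))$, and let $R=(I+\tilde P)/2$. Then
\[
\tilde G_{\a'}(z,z'):=\sum_{j\ge0}R^j(z,z')=2\,G_t(z,z')h_{\a'}(z')/h_{\a'}(z).
\]
Let $S$ be the matrix of the translation by $e$, which commutes with $R$, and let $B=(I+S)/2$. By (A) and \eqref{e-Harnack}, there is $b\in(0,1)$, independent of $\a'$, such that $R^N=bB+(1-b)M$ with $M$ stochastic. The matrix $M$ also commutes with $S$. So for $j=kN+l$ with $0\le l<N$,
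\[
R^j=\sum_{m=0}^k\binom km b^m(1-b)^{k-m}B^mM^{k-m}R^l.
\]
Fix $\eps>0$. For $i\le m$, the coefficient of $S^i$ in $SB^m$ is $i/(m+1-i)$ times its coefficient in $B^m$. This ratio is at most $1+\eps$ unless $i>(m+1)(1+\eps)/(2+\eps)$. By Hoeffding's inequality, the coefficients of $SB^m$ with such $i$ have an exponentially small sum in $m$. Averaging over $m$, we get
\[
R^j(z+e,z')\le(1+\eps)R^j(z,z')+C_\eps e^{-c_\eps j}.
\]
On the other hand, Lemma~\ref{l-mom} and the subadditivity of $\ell$ give
\[
R^j(z+e,z')\le C^je^{\ell(z+e)-\ell(z')}.
\]
Use the second bound for $j\le c|z'|$, with $c$ small, and the first one for the other $j$. Uniformly in $\a'$,
\[
\tilde G_{\a'}(z+e,z')\le(1+\eps)\tilde G_{\a'}(z,z')+C_{\eps,z}e^{-c_\eps|z'|}.
\]
Now $\tilde G_{\a_n}(z,z_n)\ge e^{-o(|z_n|)}$ by Lemma~\ref{l-LD} and \eqref{e-Harnack}. Hence the upper limit of $\tilde G_{\a_n}(z+e,z_n)/\tilde G_{\a_n}(z,z_n)$ is at most $1$. Replacing $(z,e)$ by $(z+e,-e)$ shows that this ratio tends to $1$, which is the assertion.
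\end{proof}

\begin{lemma}\label{l-harm}
Let $t\ge\rho(P)$. If $t$-superharmonic functions $u_n$ converge pointwise to $u$, then $Pu_n\to Pu$. In particular, every point of the $t$-Martin boundary is $t$-harmonic.
\end{lemma}
\begin{proof}
Since $u_n(w)\le u_n(0)/F(0,w)$, it is enough to show that $\sum_wp(z,w)/F(0,w)$ is finite. Lemma~\ref{l-mom} gives $p(z,w)H(w)\le CH(z)e^{\ell(z)-\ell(w)}$. For $t>\rho(P)$ the series thus converges, by Lemma~\ref{l-LD}. For $t=\rho(P)$, Lemma~\ref{l-unif} provides $t'>t$ satisfying $(B_{t'})$, and we use $F_t\ge F_{t'}$.
\end{proof}

We now complete the proof of Theorem~\ref{th1}. By Lemma~\ref{l-harm}, the $t$-harmonic functions with $h(0)=1$ form a compact convex set. Its extreme points are the minimal functions, which we identify by the argument of \cite{DSW}. If $h$ is minimal and $e$ is a horizontal unit lattice vector, then $h(\cdot+e)\le e^\kappa h$, so $h(\cdot+e)$ is a multiple of $h$. By Proposition~\ref{pr2}, $h=h_\a$ for some $\a\in\Theta$.

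By Choquet's theorem, every $t$-harmonic function is therefore a mixture $\int h_\a\,d\pi(\a)$ of minimal functions $h_\a$. Apply this to $h_{\a_0}$ and evaluate at $e$ and $2e$. We find that each $e^{\a\cdot e}$ has mean $e^{\a_0\cdot e}$ and variance zero under $\pi$. So $\pi=\delta_{\a_0}$, and $h_{\a_0}$ is minimal.

If $t=\rho(P)$, then $\Theta=\{\a^*\}$, and $h_{\a^*}$ is the only normalized $t$-harmonic function. Assertions (i) and (ii) follow from Lemma~\ref{l-harm}.

Let $t>\rho(P)$. Assertion (iii) is Lemma~\ref{l-LD} together with \eqref{e-G}. Under the hypotheses of Lemma~\ref{l-ratio}, every limit point of $K_t(\cdot,z_n)$ has the form $e^{\a\cdot x}f(y)$, and it is $t$-harmonic by Lemma~\ref{l-harm}. By Proposition~\ref{pr2}, it equals $h_\a$. Thus, when $|z_n|\to\infty$,
\be\label{e-crit}
\a_n\to\a\ \text{ and }\ \log\frac{H(z_n)}{h_{\a_n}(z_n)}=o(|z_n|)\quad\Longrightarrow\quad K_t(\cdot,z_n)\to h_\a.
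\ee
Take $\a_n=\hat\a_t(z_n)$. Since $\Theta$ is compact and the functions $h_\a$ are distinct, (i) follows by passing to subsequences. So every boundary point is some $h_\a$. Conversely, each $h_\a$ is a boundary point because it is minimal. The continuous bijection $\a\mapsto h_\a$ is a homeomorphism by compactness, and $\Theta$ is a convex body. This proves (ii). \qed

\section{Proof of Theorem~\ref{th2}}\label{s-th2}
The first lemma holds for any stratified walk.

\begin{lemma}\label{l-radial}
Let $t>\rho(P)$ and assume $(B_t)$. Suppose that $b(\a)=\lim_y y^{-1}\log f_{\a,t}(y)$ exists for every $\a\in\inte\Theta^t$, and let $\Gamma$ be the closure of the graph of $b$. Let $|z_n|\to\infty$ and $z_n/|z_n|\to q$. If $a=(\a,\beta)$ maximizes $a\cdot q$ on the compact set $\Gamma$, then $K_t(\cdot,z_n)\to h_{\a,t}$.
\end{lemma}
\begin{proof}
Write $z_n=(x_n,y_n)$. The functions
\[
\psi_n(\a')=\bigl(\a'\cdot x_n-\log F^{\a'}_t(0,y_n)\bigr)/|z_n|
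\]
are concave and uniformly bounded on $\Theta^t$. By \eqref{e-hit}, they differ from $|z_n|^{-1}\log h_{\a',t}(z_n)$ by $O(1/|z_n|)$. On $\inte\Theta^t$ they converge to $(\a',b(\a'))\cdot q$, and by concavity the convergence is uniform on each $\Theta_\eps$. Concavity also gives $\max_{\Theta^t}\psi_n\le\max_{\Theta_\eps}\psi_n+C\eps$. Hence $\max_{\Theta^t}\psi_n\to a\cdot q$.

Take points of the graph of $b$ tending to $a$, and run through them slowly enough. This produces $\a_n\to\a$ with $\psi_n(\a_n)\to a\cdot q$, and \eqref{e-crit} applies.
\end{proof}

From now on $\mu_y\to\mu$. Put $m_\a(j)=\sum_x\mu(x,j)e^{\a\cdot x}$ for $j\in\Z$.

\begin{lemma}\label{l-proj}
The $\mu$-walk is irreducible on $\Z^d$. For $t\ge\rho(P)$, the set $D^t$ is compact and its projection on $\R^{d-1}$ contains $\Theta^t$. Moreover $(C_t)$ implies $(B_t)$.
\end{lemma}
\begin{proof}
For each unit lattice vector $e$, one sequence of steps from $(0,y)$ to $(0,y)+e$ serves in (A) for infinitely many $y$. These steps have $\mu$-mass at least $\theta$. So the $\mu$-walk is irreducible, and $D^t$ is bounded. It is closed by Fatou's lemma.

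Let $f$ be $t$-superharmonic for $P_\a$, and let $g$ be a limit point of $f(y+\cdot)/f(y)$ as $y\to\infty$. By Fatou's lemma, $\sum_jm_\a(j)g(i+j)\le tg(i)$ on $\Z$. The fixed point argument of Section~\ref{s-pr1} gives an exponential solution of this inequality. So $\varphi(\a,\beta)\le t$ for some $\beta$.

Assume $(C_t)$. Since $\lambda(\a)\le\Phi(\a,\beta)$ for all $(\a,\beta)$, (B1) holds. Let $(\a,\beta)\in\Gamma^t_+$ and choose $\delta>0$ with $\Phi(\a,\beta+2\delta)<\infty$. Then
\be\label{e-up}
P_\a(y,y')\le Ce^{-(\beta+2\delta)(y'-y)}.
\ee
Since $\varphi\le\Phi$ and $\beta=\beta_t(\a)$, we can choose $s$ with $t<s<\varphi(\a,\beta+\delta)<\infty$. Consider the sum
\[
\sum_jm_\a^{*n}(j)e^{(\beta+\delta)j}=\varphi(\a,\beta+\delta)^n.
\]
The terms with $j\le0$ contribute at most $\varphi(\a,\beta)^n\le t^n$. Those with $j>Ln$ contribute at most $\varphi(\a,\beta+2\delta)^ne^{-\delta Ln}$, which is at most $t^n$ for a large fixed $L$. So for some large $n$, a term with $1\le j\le Ln$ exceeds $s^n$. By Fatou's lemma, $s^{-n}P_\a^n(y,y+j)\ge e^{-(\beta+\delta)j}$ for all large $y$.

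For these $y$, every $s$-superharmonic function $f$ of $P_\a$ satisfies $f(y)\ge e^{-(\beta+\delta)j}f(y+j)$. Iterating, and using \eqref{e-Harnack} at both ends, we get $f(y)\ge ce^{-(\beta+\delta)(y'-y)}f(y')$ for all $y<y'$, with $c$ independent of $f$. Taking $f=F^\a_s(\cdot,y')$ and comparing with \eqref{e-up} gives (B2).
\end{proof}

\begin{lemma}\label{l-slope}
Assume $(B_t)$ and let $\a\in\inte\Theta^t$. Then $f_{\a,t}(y+1)/f_{\a,t}(y)\to e^{\beta_t(\a)}$.
\end{lemma}
\begin{proof}
Consider the chain \eqref{e-Q} with $f=f_{\a,t}$. By Lemma~\ref{l-mom}, $Q^k(y,y+m)\le C^ke^{-\gamma m}$. Together with Lemma~\ref{l-hit}, this gives $c_1,c_2>0$ such that $\P_y(c_1m<\tau_{y+m}<\infty)\ge c_2$ for all $y$ and all large $m$. Hence
\[
c_2\,\P_{y+m}(\tau_y<\infty)\le\sum_{k>c_1m}Q^k(y+m,y+m)\le\sum_{k>c_1m}(\lambda(\a)/t)^k.
\]
By Proposition~\ref{pr1}, $\lambda(\a)<t$. So, with constants now depending on $\a$,
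\be\label{e-back}
\P_{y+m}(\tau_y<\infty)\le Ce^{-cm}\qquad\text{for all }y,m\ge0.
\ee
In particular, $Q(y,y')\le Ce^{-c|y-y'|}$ for jumps in both directions.

Let $g$ be the limit of $f(y+\cdot)/f(y)$ along a sequence $y\to\infty$. Since \eqref{e-lip} holds in a neighbourhood of $\a$, uniform integrability gives $P_\a(y,y+j)\to m_\a(j)$. So along this sequence, $Q(y+i,y+j)$ tends to
\[
Q_\infty(i,j)=m_\a(j-i)g(j)/(tg(i)).
\]
This matrix on $\Z$ is stochastic, by the tail bound above. Thus $g$ is a positive solution of $\sum_jm_\a(j)g(i+j)=tg(i)$. By the Choquet--Deny theorem \cite{CD,DSW}, such a solution is a mixture of the exponentials $e^{\beta i}$ with $\varphi(\a,\beta)=t$, of which there are at most two. The $Q_\infty$-chain started at $0$ is the corresponding mixture of random walks with step laws $m_\a(j)e^{\beta j}/t$.

If $\beta<\beta_t(\a)$, such a step $\xi$ satisfies $\E e^{(\beta_t(\a)-\beta)\xi}\le1$. Then $\E\xi<0$ by Jensen's inequality, and the walk tends to $-\infty$. But \eqref{e-back} passes to $Q_\infty$ by Fatou's lemma, so the $Q_\infty$-chain is almost surely bounded below. Therefore $g(i)=e^{\beta_t(\a)i}$.
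\end{proof}

The first assertion of Theorem~\ref{th2} is part of Lemma~\ref{l-proj}. By Lemma~\ref{l-slope}, Lemma~\ref{l-radial} applies with $b=\beta_t$. The function $\beta_t$ is concave and upper semicontinuous on $\Theta^t$, hence continuous along segments. So $\Gamma^t_+\subset\Gamma\subset\hat D^t$.

Let $q$ be a unit vector with non-negative last coordinate. The maximum of $a\cdot q$ on $\hat D^t$ is attained at some $a=(\a,\beta)\in\Gamma^t_+$, which means that $q\in V_t(a)$. For any such $a$, Lemma~\ref{l-radial} gives $K_t(\cdot,z_n)\to h_{\a,t}$ when $|z_n|\to\infty$ and $z_n/|z_n|\to q$. Since the $h_{\a,t}$ are distinct, $a$ is unique. This proves (i). Assertion (ii) follows by passing to subsequences along which $z_n/|z_n|$ converges. \qed

\section{Proof of Theorem~\ref{th3}}\label{s-th3}
Here $\mu_y=\mu$ for $y\ge k$. Thus $\mu$ has no downward jump larger than $k$, and $\Phi=\max_{j\le k}\varphi_j$. Fix $\a\in\Theta^t$ and a $t$-superharmonic function $u_0=e^{\a\cdot x}f(y)$. By Lemma~\ref{l-proj}, $J=\{\beta:\varphi(\a,\beta)\le t\}$ is a non-empty compact interval $[\beta_-,\beta_t(\a)]$.

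\begin{lemma}\label{l-minus}
One has $\Phi(\a,\beta_-)<\infty$. If $k=1$, then $\Phi(\a,\beta_-)\le t$.
\end{lemma}
\begin{proof}
The downward jumps are bounded, so $\varphi(\a,\cdot)$ is finite and continuous on $(-\infty,\beta_-]$. Hence $\varphi(\a,\beta_-)=t$, and the left derivative at $\beta_-$ is non-positive. The walk with step law $m_\a(j)e^{\beta_-j}/t$ thus has non-positive mean, and it enters $\{0,\dots,k-1\}$ almost surely from any $y\ge k$. The function $f(y)e^{-\beta_-y}$ is superharmonic for this walk on $\{y\ge k\}$. By optional stopping,
\[
f(y)\ge c_0e^{\beta_-y}\quad\text{for all }y,\qquad\text{where } c_0=\min_{j<k}f(j)e^{-\beta_-j}.
\]
So $c_0e^{\beta_-j}\varphi_j(\a,\beta_-)\le P_\a f(j)\le tf(j)$, which gives both assertions.
\end{proof}

Theorem~\ref{th2} shows that $(C_t)$ implies $(B_t)$. Lemmas \ref{l-unif} and \ref{l-harm} show that $(B_t)$ implies $(*)$. Assume now that $(*)$ holds with some $s>t$. Let
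\[
J'=\{\beta\in J:\Phi(\a,\beta)<\infty\},
\]
which is non-empty by Lemma~\ref{l-minus}. We prove $(C_t)$ in three steps.

\smallskip\noindent\emph{Step 1: if $s$-superharmonic functions $u_n$ converge pointwise to $u$, then $Pu_n\to Pu$.}
Fix $z$. On the $s$-Martin compactification, the sum $\sum_wp(z,w)K_s(w,\xi)$ equals $sK_s(z,\xi)$ except at the isolated point $\xi=z$. It is therefore continuous in $\xi$, and the series converges uniformly by Dini's theorem. By Martin's representation theorem, $\sum_{|w|>R}p(z,w)u_n(w)/u_n(0)\to0$ as $R\to\infty$, uniformly in $n$. The claim follows.

\smallskip\noindent\emph{Step 2: $J'$ is closed.}
By Fatou's lemma, it suffices to show that $\Phi(\a,\cdot)$ is bounded on $J'$. Suppose that $a_n=(\a,\beta_n)$ satisfies $\beta_n\in J'$ and $\Phi(a_n)\to\infty$. Put
\[
u_n(z)=u_0(z)+\eta\,e^{a_n\cdot z}/\Phi(a_n).
\]
At levels $y\ge k$ we have $Pu_n\le tu_n$. At levels $y<k$ we have $Pu_n(z)\le tu_0(z)+\eta e^{a_n\cdot z}\le su_0(z)$, for a small $\eta>0$ independent of $n$. So $u_n$ is $s$-superharmonic, and $u_n\to u_0$. However,
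\[
\sum_{j\le k}e^{-\beta_nj}(Pu_n-Pu_0)(0,j)=\eta\sum_{j\le k}\varphi_j(a_n)/\Phi(a_n)\ge\eta,
\]
which contradicts Step 1.

\smallskip\noindent\emph{Step 3: if $\beta\in J'$, then $\Phi$ is finite near $a=(\a,\beta)$.}
Fix $t'\in(t,s)$. Choose $B_0$ such that $u_0(z)\le B_0e^{a\cdot z}$ at levels $y<k$. Then $\min\{u_0(z),B_0e^{a\cdot z}\}$ is $t$-superharmonic on $E$. Since $\Phi(a)<\infty$, the function
\[
v(z)=e^{a\cdot z}+R\min\{u_0(z),B_0e^{a\cdot z}\}
\]
is $t'$-superharmonic for a large $R$. It satisfies $e^{a\cdot z}\le v(z)\le Be^{a\cdot z}$ with $B=1+RB_0$. Put $\eta=(s-t')/B$.

Suppose that $\Phi$ is not finite near $a$. Then the finite measure $\pi(w)=\sum_{j\le k}\mu_j(w)e^{a\cdot w}$ satisfies $\sum_w\pi(w)e^{\eps|w|}=\infty$ for every $\eps>0$. We perturb $v$ by a concave weight, a device from the theory of heavy tails (compare \cite{FK}). By continuity, there is $A_\eps>0$ such that $g_\eps(w)=\exp\min\{\eps|w|,A_\eps\}$ satisfies
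\[
\sum_w\pi(w)\bigl(g_\eps(w)-1\bigr)=\eta.
\]
Let $v_\eps=vg_\eps$. Since $g_\eps(z+w)\le g_\eps(z)g_\eps(w)$,
\[
Pv_\eps(z)\le g_\eps(z)\bigl(Pv(z)+B\eta e^{a\cdot z}\bigr)\le sv_\eps(z).
\]
Also $v_\eps\to v$ as $\eps\to0$. But $g_\eps((0,j)+w)\ge\max\{1,e^{-\eps k}g_\eps(w)\}$ for $j\le k$, so
\[
\sum_{j\le k}e^{-\beta j}(Pv_\eps-Pv)(0,j)\ge\sum_w\pi(w)\bigl(e^{-\eps k}g_\eps(w)-1\bigr)\longrightarrow\eta>0.
\]
This again contradicts Step 1.

\smallskip
By Steps 2 and 3, the non-empty set $J'$ is closed and open in $J$, so it equals $J$. Step 3 then shows that $\Phi$ is finite near $(\a,\beta_t(\a))$. Since $\a\in\Theta^t$ was arbitrary, $(C_t)$ holds. \qed

\begin{thebibliography}{99}
\bibitem{Ancona} A. Ancona, \emph{Positive harmonic functions and hyperbolicity}, Lecture Notes in Math. 1344, Springer, 1988, 1--23.
\bibitem{Ballu} T. Ballu, \emph{Asymptotics of Green functions for Markov-additive processes: an approach via dyadic splitting of integrals}, arXiv:2407.10685.
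\bibitem{CD} G. Choquet and J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris 250 (1960), 799--801.
\bibitem{CG} J.-P. Conze and Y. Guivarc'h, \emph{Propri\'et\'e de droite fixe et fonctions harmoniques positives}, in Lecture Notes in Math. 404, Springer, 1974.
\bibitem{DSW} J. L. Doob, J. L. Snell and R. E. Williamson, \emph{Application of boundary theory to sums of independent random variables}, Contributions to Probability and Statistics, Stanford Univ. Press, 1960, 182--197.
\bibitem{DRTW} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, \emph{Martin boundary of random walks in convex cones}, arXiv:2003.03647.
\bibitem{Dussaule} M. Dussaule, \emph{The Martin boundary of a free product of abelian groups}, Ann. Inst. Fourier 70 (2020), 313--373.
\bibitem{FM} R. D. Foley and D. R. McDonald, \emph{Bridges and networks: exact asymptotics}, Ann. Appl. Probab. 15 (2005), 542--586.
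\bibitem{FK} S. Foss and D. Korshunov, \emph{Lower limits and equivalences for convolution tails}, Ann. Probab. 35 (2007), 366--383.
\bibitem{Gouezel} S. Gou\"ezel, \emph{Martin boundary of random walks with unbounded jumps in hyperbolic groups}, Ann. Probab. 43 (2015), 2374--2404.
\bibitem{IR-killed} I. Ignatiouk-Robert, \emph{Martin boundary of a killed random walk on a half-space}, J. Theoret. Probab. 21 (2008), 35--68; arXiv:math/0606439.
\bibitem{IR-refl} I. Ignatiouk-Robert, \emph{Martin boundary of a reflected random walk on a half-space}, Probab. Theory Related Fields 148 (2010), 197--245.
\bibitem{IR-t} I. Ignatiouk-Robert, \emph{$t$-Martin boundary of reflected random walks on a half-space}, Electron. Commun. Probab. 15 (2010), 149--161; arXiv:0907.4592.
\bibitem{IR-quadrant} I. Ignatiouk-Robert, \emph{A classification of asymptotic behaviors of Green functions of random walks in the quadrant}, Electron. J. Probab. 30 (2025), 1--103.
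\bibitem{IKR} I. Ignatiouk-Robert, I. Kurkova and K. Raschel, \emph{Reflected random walks and unstable Martin boundary}, arXiv:2009.11596.
\bibitem{Kesten} H. Kesten, \emph{A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps}, Adv. in Appl. Probab. 27 (1995), 652--691.
\bibitem{KM} I. A. Kurkova and V. A. Malyshev, \emph{Martin boundary and elliptic curves}, Markov Process. Related Fields 4 (1998), 203--272.
\bibitem{NS} P. Ney and F. Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. 121 (1966), 116--132.
\bibitem{PW} M. A. Picardello and W. Woess, \emph{Martin boundaries of Cartesian products of Markov chains}, Nagoya Math. J. 128 (1992), 153--169.
\bibitem{Seneta} E. Seneta, \emph{Non-negative matrices and Markov chains}, 2nd ed., Springer, 1981.
\bibitem{Woess} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Univ. Press, 2000.
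\bibitem{Zerner} M. P. W. Zerner, \emph{Directional decay of the Green's function for a random nonnegative potential on $\Z^d$}, Ann. Appl. Probab. 8 (1998), 246--280.
\end{thebibliography}

\end{document}
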